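\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RN}{\mathbb R^N}
\newcommand{\Om}{\Omega}
\newcommand{\bd}{\partial\Omega}
\newcommand{\KK}{\mathbb K}
\newcommand{\GG}{\mathbb G}
\newcommand{\Reg}{\mathcal R}
\newcommand{\Sing}{\mathcal S}
\newcommand{\ZZ}{\mathcal Z}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The subcritical trace problem in Lipschitz domains]
{The boundary trace problem for $\Delta u=u^q$ in Lipschitz domains:
a short proof in the subcritical case}
\author{Claude}
\date{Autonomous unpublished manuscript}

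\begin{abstract}
Marcus and V\'eron proved that, for subcritical $q$, the nonnegative
solutions of $-\Delta u+u^q=0$ in a bounded Lipschitz domain are in
one-to-one correspondence with the outer regular Borel measures on the
boundary, provided that the domain has a tangent cone at each boundary point.
We give a short proof based on one explicit subsolution, Hardy's inequality
and the maximum principle. The hypothesis on tangent cones is not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the nonnegative solutions of
\begin{equation}\label{eq}
-\Delta u+u^q=0\quad\text{in }\Om,
\end{equation}
where $q>1$ and $\Om\subset\RN$, $N\ge2$, is a bounded Lipschitz domain. The
word \emph{solution} always means nonnegative solution. A distributional
solution is subharmonic, hence locally bounded, and therefore of class $C^2$.

The description of all solutions by their boundary traces is due to Le Gall
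\cite{LG} for $N=q=2$, and to Marcus and V\'eron \cite{MV98} for
$1<q<(N+1)/(N-1)$, in both cases for smooth domains. See also the monograph
\cite{MVb} and, for other nonlinearities, Bhakta and Marcus \cite{BM}. In
Lipschitz domains the corresponding result is the main theorem of Marcus and
V\'eron \cite{MV}. Later work of Ancona and Marcus \cite{AM} in this setting
deals with moderate solutions and removable sets. We know of no other proof of
the theorem of \cite{MV}.

We recall the definitions of \cite{MV}, state the results and describe the
argument.

\medskip
\noindent\textbf{A.} \emph{The boundary trace.}
Fix $x_0\in\Om$. Let $\rho>0$ be the first Dirichlet eigenfunction of
$-\Delta$ in $\Om$, with $\rho(x_0)=1$, and let $\lambda_1$ be its eigenvalue.
An \emph{exhaustion} is a sequence of Lipschitz domains with
$x_0\in\Om_n\Subset\Om_{n+1}$ and $\bigcup\Om_n=\Om$. The harmonic measure of
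$\Om_n$ at $x_0$ is denoted by $\omega_n$.

\begin{definition}
A function $u\in C(\Om)$ \emph{has trace $\nu$} on a relatively open set
$A\subset\bd$, where $\nu$ is a Radon measure on $A$, if
\begin{equation}\label{trace}
\lim_{n\to\infty}\int_{\partial\Om_n}Zu\,d\omega_n=\int_A Z\,d\nu
\end{equation}
for every exhaustion and every $Z\in C(\overline\Om)$ with
$\supp Z\subset\Om\cup A$.

For a solution $u$, let $\Reg(u)$ be the set of those $y\in\bd$ such that
$u^q\rho\in L^1(\Om\cap B_r(y))$ for some $r>0$, and let
$\Sing(u)=\bd\setminus\Reg(u)$. On $\Reg(u)$ the solution has a trace $\nu_u$
(Proposition~\ref{p:regular}). The \emph{boundary trace} $\tr u$ is the Borel
measure which equals $\nu_u$ on subsets of $\Reg(u)$ and is infinite on every
set that meets $\Sing(u)$.
\end{definition}

In \cite{MV} the areas of $\partial\Om_n$ are also required to converge to
that of $\bd$. This makes no difference, since a single exhaustion determines
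$\nu_u$.

\medskip
\noindent\textbf{B.} \emph{Subcriticality.}
For an open set $S\subset S^{N-1}$ let $\lambda_S$ be the first Dirichlet
eigenvalue of the spherical Laplacian, and let $\alpha_S$ be the positive root
of
\[
\alpha_S(\alpha_S+2-N)=\lambda_S .
\]
For $z\in\bd$ and $r>0$, let $S_{z,r}$ be the opening of the largest open cone
with vertex $z$ whose intersection with $B_r(z)$ lies in $\Om$. Put
\[
q^*_{\bd}=\lim_{r\to0}\ \inf_{z\in\bd}\Big(1+\frac2{\alpha_{S_{z,r}}}\Big).
\]

\medskip
\noindent\textbf{C.} \emph{Main result.}

\begin{theorem}\label{t:main}
Let $\Om$ be a bounded Lipschitz domain and $1<q<q^*_{\bd}$. For every
nonnegative outer regular Borel measure $\bar\nu$ on $\bd$, equation
\eqref{eq} has exactly one solution $u$ with $\tr u=\bar\nu$. It is positive
unless $\bar\nu=0$, and it is a nondecreasing function of $\bar\nu$.
\end{theorem}

Theorem 1.17 of \cite{MV} asserts existence and uniqueness under the further
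hypothesis that $\Om$ has a tangent cone at every boundary point. Its proof
uses sharp bounds for the Martin kernel, the analysis of singular solutions in
cones, the uniqueness of the solution with one strongly singular point, a
boundary Harnack inequality for \eqref{eq}, and a reduction of general traces
to purely singular ones. None of these steps occurs below, and no result of
\cite{MV} is assumed.

\medskip
\noindent\textbf{D.} \emph{The method and its sources.}
Throughout the paper
\[
\beta=\frac2{q-1},\qquad d(x)=\dist(x,\bd).
\]
The proof rests on a dichotomy at each $y\in\bd$, for a suitable exponent
$\alpha<\beta$. If $d^\alpha u$ is bounded near $y$, then the potential
$u^{q-1}$ is small compared with $d^{-2}$, and Hardy's inequality shows that
$y\in\Reg(u)$. If it is unbounded, a subsolution in a cone whose vertex is an
\emph{interior} point gives $u\ge c|x-y|^{-\beta}$ in nontangential regions.
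Thus the ratio of two solutions with the same trace is bounded in a
nontangential region over their singular set. The bound extends to $\Om$
because the remaining region is thin, and a rescaling shows that the best
bound is $1$.

The plan of first bounding the ratio and then improving the constant is that
of \cite{MV98,MV}. For boundary blow-up solutions see also \cite{DKS}. The
argument in the thin region is of Phragm\'en--Lindel\"of type and is close to
the proof of the boundary Harnack principle by De Silva and Savin \cite{DS}.
The function $s$ in Lemma~\ref{l:int} is a strong barrier in the sense of
Ancona \cite{An}, and that lemma is related to Aikawa's results on
integrability and on perturbations of the Green function \cite{Ai1,Ai2}.
Lemma~\ref{l:trace} and the existence of $\nu_u$ are known from \cite{MV} and
are reproved here. The splitting of boundary data in Lemma~\ref{l:loc} and the
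monotone construction of solutions follow \cite{MV98,MV}.

\section{Preliminaries}

The letters $c,C$ denote positive constants that may change from line to line.
Subcriticality is not used before Section~\ref{s:cone}.

\subsection{Classical facts}
We shall use the following results.

\medskip
\noindent\textbf{A.1} (Harnack chains; \cite{GT,JK}).
If $0\le w\in C^2(\Om)$ and $|\Delta w|\le Md^{-2}w$, then
\[
w(x)\le C\Big(1+\frac{|x-x'|}{\min\{d(x),d(x')\}}\Big)^{m}w(x')
\qquad\forall x,x'\in\Om,
\]
where $C$ and $m$ depend only on $\Om$ and $M$.

\medskip
\noindent\textbf{A.2} (Decay at the boundary; \cite[Ch.~8]{GT}).
There are $a,C>0$, depending only on $\Om$, with the following property. If
$x\in\Om$ and $z\geq0$ is continuous and subharmonic in $B_R(x)$ and vanishes
outside $\Om$, then
\[
z(x)\le C\big(d(x)/R\big)^a\sup_{B_R(x)}z .
\]
This follows by iterating the mean value inequality, since
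$\RN\setminus\Om$ fills a fixed proportion of each ball centered on $\bd$.

\medskip
\noindent\textbf{A.3} (Hardy's inequality; \cite{Ne,An}).
There is $c_0>0$ such that
\[
2c_0\int_\Om d^{-2}\zeta^2\,dx\le\int_\Om|\nabla\zeta|^2\,dx
\qquad\forall\zeta\in W^{1,2}_0(\Om).
\]

\medskip
\noindent\textbf{A.4} (Martin representation; \cite{HW,JK}).
The nonnegative harmonic functions in $\Om$ are the functions
$\KK[\mu]=\int_{\bd}K(\cdot,y)\,d\mu(y)$, where $\mu\ge0$ is a finite measure.
The Martin kernel $K(\cdot,y)$ is positive and harmonic, and $K(x_0,y)=1$. For
each $r>0$, $K(x,y)\to0$ as $d(x)\to0$, uniformly for $|x-y|\ge r$. In
particular $\KK[\mu]$ tends to zero at each point of $\bd\setminus\supp\mu$.

\medskip
\noindent\textbf{A.5} (Green potentials; \cite[Ch.~4]{AG}).
Let $0\le f\in C(\Om)$ and $f\rho\in L^1(\Om)$. Away from its pole the Green
function is at most a multiple of $\rho$, by the maximum principle. Hence the
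Green potential $\GG[f]$ is finite and continuous, and $-\Delta\GG[f]=f$.
Every subharmonic minorant of $\GG[f]$ is nonpositive.

\medskip
\noindent\textbf{A.6} (The semilinear equation; \cite{Ke,Os,MVb}).
In a bounded Lipschitz domain, the Dirichlet problem for $\Delta u=u^q$ with
continuous nonnegative data has a unique solution, and the comparison
principle holds. By a \emph{subsolution} in an open set we mean a continuous
function $z\ge0$ which is $C^2$ and satisfies $\Delta z\ge z^q$ on $\{z>0\}$.
Subsolutions are subharmonic, and a subsolution in $B_R(x)$ obeys the
Keller--Osserman estimate
\begin{equation}\label{KO}
z(x)\le C(N,q)R^{-\beta}.
\end{equation}
Consequently any sequence of solutions has a subsequence which converges
locally in $C^2$ to a solution.

\medskip
By \eqref{KO}, solutions of \eqref{eq} satisfy $u^{q-1}\le Cd^{-2}$. Thus A.1
applies to all of them with the same constants, and a nonzero solution is
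positive. If $u,v$ are solutions and $\lambda\ge1$, then $(u-\lambda v)_+$ is
a subsolution, because
\[
u^q-\lambda v^q\ge u^q-(\lambda v)^q\ge(u-\lambda v)^q
\quad\text{where }u>\lambda v .
\]

For an open set $O\subset\RN$, let $\ZZ(O)$ be the class of subsolutions in
$O$ that vanish on $O\setminus\Om$. A subsolution in $\Om$ which tends to zero
at each point of $O\cap\bd$ belongs to $\ZZ(O)$ after extension by zero.
Combining \eqref{KO} with A.2 in $B_{R/2}(x)$, we obtain, for $x\in\Om$,
\begin{equation}\label{decay}
z(x)\le CR^{-\beta}\min\big\{1,(d(x)/R)^a\big\}
\qquad\forall z\in\ZZ(B_R(x)).
\end{equation}

\subsection{Two lemmas}

\begin{lemma}\label{l:trace}
For $\mu$ and $f$ as in {\rm A.4} and {\rm A.5}, $\KK[\mu]$ has trace $\mu$ on
$\bd$ and $\GG[f]$ has trace zero.
\end{lemma}

\begin{proof}
For $y\in\bd$, the measure $K(\cdot,y)\,\omega_n$ has mass $K(x_0,y)=1$. By
A.4 its mass outside any ball centered at $y$ tends to zero. Hence
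$\int ZK(\cdot,y)\,d\omega_n\to Z(y)$ boundedly, and we integrate with respect
to $\mu$.

The harmonic functions in $\Om_n$ with boundary values $\GG[f]$ decrease to a
nonnegative harmonic minorant of $\GG[f]$, that is, to zero. Their values at
$x_0$ are $\int\GG[f]\,d\omega_n$.
\end{proof}

\begin{lemma}\label{l:int}
Let $0<\alpha<\beta$ and $w\in C^2(\Om)$. If $0\le w\le Cd^{-\alpha}$ and
$\Delta w\le w^q$, then $w^q\rho\in L^1(\Om)$.
\end{lemma}

\begin{proof}
Put $\gamma=2-\alpha(q-1)\in(0,2)$. Then $w^{q-1}\le V:=Md^{\gamma-2}$ for
some $M>0$. We construct a test function $\Phi$, comparable to $\rho$, whose
Laplacian dominates $V\Phi$ near the boundary.

By A.3 and the Lax--Milgram theorem there is $s\in W^{1,2}_0(\Om)$ with
\[
-\Delta s=c_0d^{-2}s+\lambda_1\rho .
\]
Testing with the negative part of $s$ gives $s\ge0$. Then
$s-\rho\in W^{1,2}_0(\Om)$ is superharmonic, so $s\ge\rho$. By Schauder theory
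$s\in C^2(\Om)$. Since A.1 applies to both $\rho$ and $s$, the quotient
$\tau=\rho/s$ satisfies $cd^{\,k}\le\tau\le1$ for some $k>0$. Set
\[
\varepsilon=\frac{\gamma}{2k},\qquad \Phi=\rho+\rho\tau^\varepsilon,
\]
so that $\rho\le\Phi\le2\rho$ and $\tau^\varepsilon\ge cd^{\gamma/2}$. Direct
differentiation gives
\[
\frac{\Delta(\rho\tau^\varepsilon)}{\rho\tau^\varepsilon}
=(1+\varepsilon)\frac{\Delta\rho}{\rho}-\varepsilon\frac{\Delta s}{s}
+\varepsilon(1+\varepsilon)|\nabla\log\tau|^2
\ge\varepsilon c_0d^{-2}-(1+\varepsilon)\lambda_1 .
\]
Hence $\Delta\Phi\ge(cd^{\gamma/2-2}-C)\rho$. As $d\to0$, the term
$d^{\gamma/2-2}$ dominates both $V$ and the constant. Therefore, for some
compact set $E\subset\Om$,
\begin{equation}\label{Phi}
\Delta\Phi-V\Phi\ge V\rho-C\chi_E\quad\text{in }\Om .
\end{equation}
For $t>0$ the function $(\Phi-t)_+$ has compact support in $\Om$, and
$\Delta(\Phi-t)_+\ge\chi_{\{\Phi>t\}}\Delta\Phi$ by Kato's inequality. Testing
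with $w$, we find
\[
\int_{\{\Phi>t\}}w\Delta\Phi\,dx\le\int_\Om(\Phi-t)_+\Delta w\,dx
\le\int_{\{\Phi>t\}}Vw\Phi\,dx .
\]
By \eqref{Phi}, $\int_{\{\Phi>t\}}Vw\rho\,dx\le C\int_Ew\,dx$. Let $t\to0$ and
recall that $w^q\le Vw$.
\end{proof}

\section{The regular part of the trace}

The next lemma reduces local questions to global ones.

\begin{lemma}\label{l:loc}
Let $u$ be a solution, $y\in\bd$ and $r>0$. There is a solution $w\le u$ such
that
\begin{equation}\label{loc}
w\le C_r\ \text{ in }\Om\setminus B_{4r}(y),\qquad
u-w\le C_r\,d^{\,a}\ \text{ in }\Om\cap B_r(y).
\end{equation}
\end{lemma}

\begin{proof}
Take a continuous function $0\le Z\le1$ which equals $1$ on $B_{2r}(y)$ and
$0$ outside $B_{3r}(y)$. Given an exhaustion, let $w_n$ be the solution in
$\Om_n$ with boundary values $Zu$. Then $w_n\le u$. When the functions $w_n$
and $u-w_n$ are extended by zero outside $\overline\Om_n$, the first belongs
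to $\ZZ(\RN\setminus\overline{B_{3r}(y)})$ and the second to
$\ZZ(B_{2r}(y))$. By \eqref{decay} with $R=r$, the bounds \eqref{loc} hold for
$w_n$ in $\Om_n$, uniformly in $n$. Let $w$ be the limit of a subsequence.
\end{proof}

\begin{proposition}\label{p:regular}
Let $u$ and $v$ be solutions.
\begin{enumerate}
\item[(i)] If $0<\alpha<\beta$ and $d^\alpha u$ is bounded near $y\in\bd$,
then $y\in\Reg(u)$.
\item[(ii)] The solution $u$ has a trace $\nu_u$ on $\Reg(u)$.
\item[(iii)] If $y\in\Reg(u)\cap\Reg(v)$ and $\nu_u\le\nu_v$ in a neighborhood
of $y$, then $(u-v)_+(x)\to0$ as $x\to y$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each part we take $r$ small and let $w$ be given by Lemma~\ref{l:loc}.

(i) We have $w\le u\le Cd^{-\alpha}$ in $\Om\cap B_{4r}(y)$, and $w$ is
bounded elsewhere. By Lemma~\ref{l:int}, $w^q\rho\in L^1(\Om)$. Since $u-w$ is
bounded near $y$, it follows that $y\in\Reg(u)$.

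(ii) Let $y\in\Reg(u)$. Then $w^q\rho\in L^1(\Om)$, because $w\le u$ in
$\Om\cap B_{4r}(y)$ and $w$ is bounded elsewhere. The function $w+\GG[w^q]$ is
nonnegative and harmonic, so that
\begin{equation}\label{riesz}
w+\GG[w^q]=\KK[\mu]
\end{equation}
for a finite measure $\mu\ge0$. By Lemma~\ref{l:trace}, $w$ has trace $\mu$.
By \eqref{loc}, $u$ has trace $\mu$ on $\bd\cap B_r(y)$. These local traces
agree on overlaps, and a partition of unity gives \eqref{trace} on $\Reg(u)$.

(iii) Let $w,\mu$ be as in (ii), and let $w',\mu'$ be the corresponding
objects for $v$, with the same $r$. Then $\mu\le\mu'$ on $\bd\cap B_r(y)$, so
$y$ is not in the support of $\eta=(\mu-\mu')_+$. By \eqref{riesz},
\[
(w-w')_+-\KK[\eta]\le\GG[(w')^q].
\]
The left side is subharmonic, hence nonpositive by A.5. As $v\ge w'$, we get
\[
(u-v)_+\le(u-w)+\KK[\eta].
\]
Both terms tend to zero at $y$, by \eqref{loc} and A.4.
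\end{proof}

\section{The singular part of the trace}\label{s:cone}

From now on $1<q<q^*_{\bd}$. This means that
$\sup_z\alpha_{S_{z,r_1}}<\beta$ for some $r_1>0$. Fix $\alpha$ strictly
between this supremum and $\beta$. The first eigenvalue of an open set is the
infimum of those of its smooth, relatively compact subdomains. Hence there is
$\sigma>0$ such that, for each $z\in\bd$, some smooth domain
$S_z\Subset S_{z,r_1}$ satisfies
\begin{equation}\label{gap}
\alpha(\alpha+2-N)-\lambda_{S_z}\ge\sigma .
\end{equation}
Fix also $r_0\in(0,r_1)$ so small that, for each $y\in\bd$, the set
$\Om\cap B_{3r_0}(y)$ is, in suitable coordinates, the part of $B_{3r_0}(y)$
lying above a Lipschitz graph.

Subcriticality enters the proof only through the following lemma.

\begin{lemma}\label{l:cone}
Let $w$ be a solution or a nonnegative harmonic function in $\Om$, and suppose
that $\limsup_{x\to y}d(x)^\alpha w(x)=\infty$ at a point $y\in\bd$. Then, for
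each $\kappa>0$,
\begin{equation}\label{lower}
w(x)\ge c_\kappa|x-y|^{-\beta}
\quad\text{whenever }x\in\Om,\ d(x)\ge\kappa|x-y| .
\end{equation}
The constant $c_\kappa>0$ is independent of $w$ and $y$.
\end{lemma}

\begin{proof}
Fix $x$ as in \eqref{lower} and put $R=\min\{|x-y|,r_0\}$. We use the
coordinates attached to $y$. Let $p\in\Om$ be close to $y$, let $z\in\bd$ be
the point vertically below $p$, and put $S=S_z$. We may assume that
$|p-y|<R/4$ and $|z-y|<r_0$, and that $d(p)^\alpha w(p)$ is as large as we
please.

For $\theta\in\overline S$ and $0<t\le R$, the point $z+t\theta$ lies above
the graph, and hence so does $p+t\theta$. Therefore
\[
D=\{p+t\theta:\ \theta\in S,\ d(p)/2<t<R\}\Subset\Om .
\]
Let $\phi$ be the first eigenfunction of $S$, with
$\max\phi=\phi(\theta^*)=1$. In $D$ define
\[
\psi(p+t\theta)=bR^{-\beta}\big((R/t)^\alpha-1\big)\phi(\theta),
\qquad b=\sigma^{1/(q-1)}.
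\]
In these polar coordinates, $\Delta\phi=-\lambda_St^{-2}\phi\le0$ and, by
\eqref{gap}, $\Delta(t^{-\alpha}\phi)\ge\sigma t^{-\alpha-2}\phi$. Moreover
$\psi\le bR^{\alpha-\beta}t^{-\alpha}\phi\le bt^{-\beta}$, so that
$\psi^{q-1}\le\sigma t^{-2}$. It follows that
\[
\Delta\psi\ge\sigma t^{-2}\,bR^{\alpha-\beta}t^{-\alpha}\phi\ge\psi^q
\quad\text{in }D .
\]
On the part of $\partial D$ where $t=d(p)/2$, we have $w\ge cw(p)$ by A.1,
while $\psi\le2^\alpha bR^{\alpha-\beta}d(p)^{-\alpha}$. Thus $\psi\le w$
there once $d(p)^\alpha w(p)$ is large enough. On the rest of $\partial D$,
$\psi=0$. Since $\Delta w\le w^q$, the comparison principle gives $w\ge\psi$
in $D$. In particular, at $x^*=p+\frac R2\theta^*$,
\begin{equation}\label{xstar}
w(x^*)\ge\psi(x^*)=b(2^\alpha-1)R^{-\beta}.
\end{equation}

The point $x^*$ is not close to $\bd$. Indeed, in $B_{R/4}(x^*)$ we have
$R/4<t<3R/4$. In this ball $\psi$, extended by zero, is subharmonic, vanishes
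outside $\Om$ and is at most $4^\alpha bR^{-\beta}$. Comparing with the value
of $\psi(x^*)$, we obtain from A.2 that $d(x^*)\ge cR$, where $c$ depends only
on $\Om$ and $\alpha$.

Finally, $|x-x^*|\le2|x-y|$, and $c|x-y|\le R\le|x-y|$ because $\Om$ is
bounded. So \eqref{lower} follows from \eqref{xstar} and A.1.
\end{proof}

\begin{corollary}\label{c:cone}
{\rm(i)} A solution $w$ satisfies \eqref{lower} at every $y\in\Sing(w)$.

{\rm(ii)} If $h\ge0$ is harmonic in $\Om$, then $h^q\rho\in L^1(\Om)$.
\end{corollary}

\begin{proof}
Part (i) follows from Lemma~\ref{l:cone} and Proposition~\ref{p:regular}(i).
If $d^\alpha h$ were unbounded, Lemma~\ref{l:cone} would apply to $th$ for
every $t>0$. It would give $th(x_0)\ge c$ with $c>0$ independent of $t$, which
is absurd. Hence $h\le Cd^{-\alpha}$, and (ii) follows from Lemma~\ref{l:int}.
\end{proof}

\section{The generalized boundary value problem}

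\subsection{Comparison}

\begin{theorem}\label{t:comp}
Let $1<q<q^*_{\bd}$. If $u$ and $v$ are solutions and $\tr u\le\tr v$, then
$u\le v$.
\end{theorem}

\begin{proof}
Put $F=\Sing(v)$. The hypothesis says that $\Sing(u)\subset F$ and that
$\nu_u\le\nu_v$ on $\bd\setminus F$. By Proposition~\ref{p:regular}(iii),
\[
z_\lambda:=(u-\lambda v)_+\in\ZZ(\RN\setminus F)\qquad\forall\lambda\ge1 .
\]
If $F=\emptyset$, the maximum principle gives $z_1=0$. Otherwise put
$d_F=\dist(\cdot,F)$.

\smallskip
\noindent\emph{Step 1: Reduction to a nontangential region.}
By \eqref{decay}, $M:=\sup_\Om d_F^\beta z_\lambda$ is finite. For $x\in\Om$
we have $z_\lambda\le2^\beta Md_F(x)^{-\beta}$ in the ball of center $x$ and
radius $d_F(x)/2$. Hence A.2 yields
\[
d_F(x)^\beta z_\lambda(x)\le C\big(d(x)/d_F(x)\big)^aM,\qquad C=C(\Om,q).
\]
Fix $\kappa>0$ with $C\kappa^a\le1/2$ and put
\[
T=\{x\in\Om:\ d(x)\ge\kappa\,d_F(x)\}.
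\]
If $z_\lambda=0$ on $T$, then $M\le M/2$, so $M=0$. Thus, for every
$\lambda\ge1$,
\begin{equation}\label{PL}
u\le\lambda v\ \text{ in }T\quad\Longrightarrow\quad
u\le\lambda v\ \text{ in }\Om .
\end{equation}

\smallskip
\noindent\emph{Step 2: The best constant.}
For $x\in T$, apply Corollary~\ref{c:cone}(i) to $v$ at a point of $F$ nearest
to $x$. Together with \eqref{KO}, this gives
\begin{equation}\label{twosided}
v\ge cd^{-\beta},\qquad u\le Cd^{-\beta}\qquad\text{in }T .
\end{equation}
So there is a least $\lambda\ge1$ such that $u\le\lambda v$ in $T$. By
\eqref{PL}, $u\le\lambda v$ in $\Om$.

Suppose that $\lambda>1$. Then there are $x_n\in T$ with
$u(x_n)/v(x_n)\to\lambda$. With $d_n=d(x_n)$, the functions
\[
d_n^\beta u(x_n+d_n\xi),\qquad d_n^\beta v(x_n+d_n\xi)
\]
are solutions in the ball $|\xi|<1$. Along a subsequence they converge to
solutions $U$ and $W$ such that $U\le\lambda W$ and $U(0)=\lambda W(0)$. By
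\eqref{twosided}, $W(0)>0$. As $\lambda W-U$ has a minimum at the origin,
\[
0\le\Delta(\lambda W-U)(0)=(\lambda-\lambda^q)W(0)^q<0 .
\]
This contradiction shows that $\lambda=1$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Uniqueness and monotonicity are contained in Theorem~\ref{t:comp}, and
positivity follows from A.1. It remains to construct a solution.

\smallskip
\noindent\emph{Step 1: Finite measures.}
Let $\mu\ge0$ be finite and put $h=\KK[\mu]$. By Corollary~\ref{c:cone}(ii),
$h^q\rho\in L^1(\Om)$. Fix an exhaustion and let $u_n$ be the solution in
$\Om_n$ with boundary values $h$. By the maximum principle,
$h-\GG[h^q]\le u_n\le h$ and $u_{n+1}\le u_n$ in $\Om_n$. The limit $u_\mu$ is
a solution, and
\[
h-\GG[h^q]\le u_\mu\le h .
\]
Hence $u_\mu^q\rho\in L^1(\Om)$ and, by Lemma~\ref{l:trace}, $\tr u_\mu=\mu$.
If $\mu\le\mu'$, then in $\Om_n$ the difference $u_n'-u_n$ of the
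corresponding approximations is nonnegative and subharmonic, with boundary
values $\KK[\mu'-\mu]$. Therefore
\begin{equation}\label{mono}
0\le u_{\mu'}-u_\mu\le\KK[\mu'-\mu].
\end{equation}

\smallskip
\noindent\emph{Step 2: Outer regular measures.}
Let $F$ be the closed set of those $y\in\bd$ all of whose neighborhoods have
infinite $\bar\nu$-measure. By outer regularity, $\bar\nu(\{y\})=\infty$ for
$y\in F$. The restriction $\nu$ of $\bar\nu$ to $\bd\setminus F$ is a Radon
measure. We need a solution $u$ with $\Sing(u)=F$ and $\nu_u=\nu$.

If $F=\emptyset$, take $u=u_\nu$. Otherwise let $\{y_j\}$ be a dense sequence
in $F$, repetitions being allowed, and put
\[
\mu_k=\chi_{\{d_F\ge1/k\}}\,\nu+k\sum_{j=1}^k\delta_{y_j}.
\]
By \eqref{mono} and A.6, the functions $u_{\mu_k}$ increase to a solution $u$.

Let $y\in\bd\setminus F$. Choose $r$ and $\ell$ so that $\mu_k=\nu$ on
$\bd\cap B_{2r}(y)$ for all $k\ge\ell$. By \eqref{mono} and A.4,
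$u_{\mu_k}-u_{\mu_\ell}\in\ZZ(B_{2r}(y))$. Applying \eqref{decay} and letting
$k\to\infty$, we obtain
\[
0\le u-u_{\mu_\ell}\le C_r\,d^{\,a}\quad\text{in }\Om\cap B_r(y).
\]
Thus $y\in\Reg(u)$, and $\nu_u=\nu$ near $y$.

Now let $y\in F$, and suppose that $y\in\Reg(u)$. Take
$0\le Z\in C(\overline\Om)$, equal to $1$ near $y$, with
$\supp Z\subset\Om\cup\Reg(u)$. Since $u\ge u_{\mu_k}$, formula \eqref{trace}
gives
\[
\infty>\int Z\,d\nu_u\ge\int Z\,d\mu_k\ge k
\]
for all large $k$, which is impossible. Hence $\Sing(u)=F$ and
$\tr u=\bar\nu$. \qed

\end{document}
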